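# BOUNDS ON THE SHOT NOISE OF INTERACTING ELECTRONS IN A DIFFUSIVE CONDUCTOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** — The shot noise of a metallic, diffusive conductor is bounded for electron-electron scattering of arbitrary strength and energy dependence. At zero temperature it lies between 0.2688 and 0.4535 times the Poisson noise, in any geometry. The upper bound follows from energy conservation and the lower bound from the $H$-theorem. Neither the value $1/3$ of independent electrons nor the value $\sqrt3/4$ of hot electrons is a bound. At low voltages, in contrast, these two regimes are the exact extremes, and collisions can only reduce the noise.

## I. Introduction

A current $I$ made up of independently transmitted electrons has the noise power $P_{\rm Poisson}=2eI$. In a degenerate electron gas the Pauli principle lowers the zero-temperature noise $P$ by the Fano factor $F=P/P_{\rm Poisson}$. For a metal much longer than the elastic mean free path, Beenakker and Büttiker [1] and Nagaev [2] found $F=1/3$. This number depends neither on the shape of the sample nor on the distribution of impurities [3]. De Jong and Beenakker [4] compared its quantum-mechanical and semiclassical derivations, and concluded that it does not require phase coherence. Their electrons did not interact, and they left electron-electron scattering as a problem for the semiclassical theory.

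That problem has since been solved in one limit. If collisions are fast enough to establish a local Fermi distribution ("hot electrons"), then $F=\sqrt3/4=0.4330$ [5–7]. Both values have been measured [8,9]. Sukhorukov and Loss [10] derived both for arbitrary geometry, and Wang *et al.* [11] showed that Fermi-liquid corrections leave the hot-electron value unchanged. Between the two limits the distribution function obeys a nonlinear equation, with a collision kernel that is often poorly known [12,13]. This regime has been studied numerically for uniform wires and model kernels [14,15], with results between $1/3$ and $\sqrt3/4$. We know of no result that holds for every kernel. Thermodynamic uncertainty relations [16] do not supply one, because they become empty when the reservoirs are at zero temperature.

Here we show that, within the semiclassical theory, every geometry and every kernel gives

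$$
0.2688\ldots=\left[\frac{\pi\left(\pi-\sqrt{\pi^2-9}\,\right)}{96}\right]^{1/2}\le F\le\frac{\pi}{4\sqrt3}=0.4534\ldots \tag{1}
$$

Sub-Poissonian shot noise of this size thus survives energy-conserving collisions of any strength. Equation (1) is the zero-temperature case of an inequality that holds at every voltage $V$ and temperature $T$. For $eV\ll T$ we obtain the optimal bounds. With $G$ the conductance and $k_B\equiv1$, they read

$$
P=4G\left[T+\kappa\,\frac{(eV)^2}{T}+\cdots\right],\qquad \frac1{4\pi^2}\le\kappa\le\frac1{36}, \tag{2}
$$

and $\kappa$ cannot increase when any collision rate is increased.

We first state the kinetic equation, then derive the two bounds in Eq. (1), and then Eq. (2). Finally we construct conductors with $F>\sqrt3/4$ and with $F<1/3$. They show that Eq. (1) cannot be replaced by the interval between the two known values.

## II. Semiclassical theory

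Consider a conductor of arbitrary shape, with a symmetric, positive, energy-independent conductivity tensor $\sigma({\bf r})$. Momentum is relaxed by impurities, over a distance small compared with both the sample size and the electron-electron scattering length. The isotropic part $f({\bf r},\varepsilon)\in[0,1]$ of the distribution function then obeys [10]

$$
\mathcal Af=\mathcal I,\qquad \mathcal A\equiv-\nabla\cdot\sigma\nabla . \tag{3}
$$

The density of states is absorbed in the collision integral $\mathcal I$. On the two contacts $f$ equals $f_T(\varepsilon)$ and $f_T(\varepsilon-eV)$, where $f_T(\varepsilon)=(1+e^{\varepsilon/T})^{-1}$ and $eV\ge 0$. No current crosses the rest of the boundary.

For binary collisions, with $f_i\equiv f({\bf r},\varepsilon_i)$,

$$
\mathcal I(\varepsilon_1)=\int d\varepsilon_2\,d\varepsilon_3\,d\varepsilon_4\,W\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,B, \tag{4}
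$$

$$
B=f_3f_4(1-f_1)(1-f_2)-f_1f_2(1-f_3)(1-f_4).
$$

The kernel $W\ge0$ is symmetric under interchange of the two electrons, and of initial and final states. It may otherwise depend in any way on ${\bf r}$ and on the four energies. Let $d\Gamma$ denote $W\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\prod_id\varepsilon_i$. The symmetries imply, for any function $\psi(\varepsilon)$,

$$
\int d\varepsilon\,\psi\,\mathcal I=\tfrac14\int d\Gamma\,(\psi_1+\psi_2-\psi_3-\psi_4)\,B .
$$

For $h\equiv\ln[(1-f)/f]$, the factor $h_1+h_2-h_3-h_4$ has the same sign as $B$. The choices $\psi=1,\varepsilon,h$ therefore give the conservation laws and the $H$-theorem,

$$
\int d\varepsilon\,\mathcal I=0,\qquad\int d\varepsilon\,\varepsilon\,\mathcal I=0,\qquad\int d\varepsilon\,h\,\mathcal I\ge0 . \tag{5}
$$

Sections III and IV use only Eq. (5), so they apply to many-electron collisions as well. There $f$ is any stationary solution for which the energy integrals converge and can be differentiated with respect to ${\bf r}$. Uniqueness is not needed. Energies at which $f$ is identically 0 or 1 are omitted from the entropy integrals.

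Let $\phi({\bf r})$ be the solution of $\mathcal A\phi=0$ that equals 0 on the first contact and 1 on the second, with no flux through the walls. We define

$$
q=\nabla\phi\cdot\sigma\nabla\phi,\qquad G=\int d{\bf r}\,q,\qquad\langle X\rangle=\frac1G\int d{\bf r}\,q\,X .
$$

If $g=\gamma'$, integration by parts gives $\int d{\bf r}\,\nabla\gamma(\phi)\cdot\sigma\nabla\phi=G[\gamma(1)-\gamma(0)]$. In every geometry, therefore,

$$
\langle g(\phi)\rangle=\int_0^1dx\,g(x). \tag{6}
$$

We take from the literature the Boltzmann-Langevin formula for the zero-frequency noise, valid for any collision integral that conserves the number of electrons (Ref. [10], Eqs. (2.14) and (3.16)):

$$
P=4GT_N,\qquad T_N=\langle\Theta\rangle,\qquad\Theta({\bf r})=\int d\varepsilon\,f(1-f). \tag{7}
$$

At zero temperature $F=2T_N/eV$.

The conservation laws fix two moments of $f$ [10]. With $\theta$ the step function, put

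$$
\mu=\int d\varepsilon\,[f-\theta(-\varepsilon)],\qquad\Lambda=\int d\varepsilon\,\varepsilon\,[f-\theta(-\varepsilon)].
$$

By Eqs. (3) and (5), $\mathcal A\mu=\mathcal A\Lambda=0$. The boundary values then give $\mu=eV\phi$ and $\Lambda=\pi^2T^2/6+(eV)^2\phi/2$. The heat content $U=\Lambda-\mu^2/2$ is thus independent of the collisions:

$$
U=\int d\varepsilon\,(\varepsilon-\mu)[f-\theta(\mu-\varepsilon)]=\frac{\pi^2}{6}T_h^2,\qquad T_h^2\equiv T^2+\frac{3(eV)^2}{\pi^2}\phi(1-\phi). \tag{8}
$$

For hot electrons $f$ is a Fermi function of temperature $T_h$, and $\Theta=T_h$. In general $T_h$ is merely a measure of $U$. By Eq. (6) its average is

$$
\langle T_h\rangle=\frac T2\left[1+\left(v+\frac1v\right)\arctan v\right],\qquad v=\frac{\sqrt3\,eV}{2\pi T}, \tag{9}
$$

which tends to $\sqrt3\,eV/8$ as $T\to0$.

## III. Upper bound from energy conservation

We now ask which values of $\Theta$ are compatible with a given $U$. For later use we treat at the same time the entropy

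$$
S=\int d\varepsilon\,s(f),\qquad s(f)=-f\ln f-(1-f)\ln(1-f).
$$

The method is borrowed from statistics. If $1-f$ is a cumulative distribution function, then $2\Theta$ is its mean difference and $S$ its cumulative paired entropy. Each has been bounded separately in terms of the variance [17,18]. We need a joint bound, and we cannot assume that $f$ is monotonic in $\varepsilon$.

Fix ${\bf r}$, and define for $0<u<1$

$$
g_u(\varepsilon)=\theta\big(f(\varepsilon)-u\big)-\theta(\mu-\varepsilon),\qquad Q(u)=\int d\varepsilon\,g_u,\qquad U_u=\int d\varepsilon\,(\varepsilon-\mu)\,g_u .
$$

The function $g_u$ equals $+1$ on a set of energies above $\mu$, equals $-1$ on a set below $\mu$, and vanishes elsewhere. Let these sets have measures $m_+$ and $m_-$. The energy $U_u$ is smallest when both sets adjoin $\mu$, so that

$$
2U_u\ge m_+^2+m_-^2\ge(m_+-m_-)^2=Q(u)^2 .
$$

Since $\int_0^1du\,g_u=f-\theta(\mu-\varepsilon)$, integration over $u$ gives

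$$
\int_0^1du\,Q^2\le2U=\frac{\pi^2}{3}T_h^2 . \tag{10}
$$

Any function with $\eta(0)=\eta(1)=0$ satisfies $\eta(f)=\int_0^1du\,\eta'(u)g_u$. If $\eta'$ is square integrable, we may integrate over $\varepsilon$ and interchange the integrals, because $m_++m_-\le2\sqrt{U_u}$ is square integrable too. For $\eta=u(1-u)$ and $\eta=s(u)$ this yields

$$
\Theta=\int_0^1du\,p\,Q,\qquad S=\int_0^1du\,l\,Q,\qquad p\equiv1-2u,\qquad l\equiv\ln\frac{1-u}{u}. \tag{11}
$$

Although nonlinear in $f$, both quantities are linear in $Q$.

One has $\int p^2=1/3$, $\int pl=1$, and $\int l^2=\pi^2/3$. Hence $p$ and $l-3p$ are orthogonal, with squared norms $1/3$ and $(\pi^2-9)/3$. Bessel's inequality and Eq. (10) now give

$$
\Theta^2+\frac{(S-3\Theta)^2}{\pi^2-9}\le\left(\frac\pi3T_h\right)^2 . \tag{12}
$$

The pair $(\Theta,S)$ is confined to an ellipse. The Fermi function lies on its boundary, at the point of largest $S$. The point of largest $\Theta$ is a different one. It has $Q\propto p$, which describes a distribution that falls linearly from 1 to 0.

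The square root of the left-hand side of Eq. (12) is a norm of $(\Theta,S)$. By the triangle inequality, the averages obey

$$
T_N^2+\frac{(\langle S\rangle-3T_N)^2}{\pi^2-9}\le T_+^2,\qquad T_+\equiv\frac\pi3\langle T_h\rangle . \tag{13}
$$

In particular $T_N\le T_+$. At any voltage and temperature, the noise is at most $\pi/3=1.047$ times the hot-electron noise. At $T=0$ one has $T_+=\pi eV/(8\sqrt3)$, which is the upper bound in Eq. (1).

## IV. Lower bound from the $H$-theorem

Conservation laws alone do not exclude a very small $\Theta$, since the heat could be stored in a few electrons of very high energy. Such a state is excluded by the entropy balance. If few states are partly filled, driving the current through them produces much entropy. This entropy can leave only by diffusion, so $S$ must be large inside the conductor. Equation (13) does not allow a large $\langle S\rangle$ together with a small $T_N$.

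To make this precise, we apply $\mathcal A$ to $S$. Using $s'(f)=h$, $s''(f)=-1/[f(1-f)]$, and Eq. (3), we find

$$
\mathcal AS=\int d\varepsilon\,h\,\mathcal I+\int d\varepsilon\,\frac{\nabla f\cdot\sigma\nabla f}{f(1-f)} . \tag{14}
$$

The first term is non-negative by Eq. (5). We estimate the second by the Cauchy-Schwarz inequality, as is done for entropic bounds on currents [19]. Since $\int d\varepsilon\,\nabla f=eV\nabla\phi$,

$$
(eV)^2q\le\Theta\int d\varepsilon\,\frac{\nabla f\cdot\sigma\nabla f}{f(1-f)},\qquad\text{hence}\qquad\mathcal AS\ge(eV)^2\frac q\Theta . \tag{15}
$$

On both contacts $S$ equals $\pi^2T/3$, and it has no flux through the walls. Let $\mathcal A^{-1}$ be the inverse of $\mathcal A$ with zero values on the contacts and no flux through the walls. The maximum principle gives

$$
S-\frac{\pi^2}{3}T\ge(eV)^2\mathcal A^{-1}(q/\Theta).
$$

We multiply by $q$ and integrate over the conductor. The operator $\mathcal A^{-1}$ is symmetric, and direct differentiation shows that

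$$
\mathcal A^{-1}q=\tfrac12\phi(1-\phi). \tag{16}
$$

A second use of the Cauchy-Schwarz inequality then gives

$$
\langle S\rangle-\frac{\pi^2}{3}T\ge\frac{(eV)^2}{2}\left\langle\frac{\phi(1-\phi)}{\Theta}\right\rangle\ge\frac{(eV)^2}{2T_N}\left\langle\sqrt{\phi(1-\phi)}\right\rangle^2=\frac{\pi^2(eV)^2}{128\,T_N}. \tag{17}
$$

In the last step Eq. (6) was used to evaluate the average as $\pi/8$.

Eliminating $\langle S\rangle$ between Eqs. (13) and (17), we arrive at the central result,

$$
\frac{\pi^2}{3}T+\frac{\pi^2(eV)^2}{128\,T_N}\le3T_N+\sqrt{(\pi^2-9)(T_+^2-T_N^2)} . \tag{18}
$$

Neither the kernel nor the geometry appears, since $T_+$ is given by Eqs. (9) and (13). The left-hand side is convex in $T_N$ and the right-hand side is concave, so Eq. (18) confines the noise to an interval.

At $V=0$ this interval is a single point. The right-hand side is at most $\pi T_+=\pi^2T/3$, with equality only at $T_N=T$. This is the Johnson-Nyquist noise.

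At $T=0$ we put $t=T_N/T_+$ and use $\pi^2(eV)^2/128=\frac32T_+^2$. Equation (18) becomes

$$
\frac{3}{2t}-3t\le\sqrt{(\pi^2-9)(1-t^2)} .
$$

If $t^2<1/2$ the left-hand side is positive, and squaring gives $4\pi^2t^2(1-t^2)\ge9$. In all cases, therefore,

$$
t^2\ge\tfrac12\left(1-\sqrt{1-9/\pi^2}\right). \tag{19}
$$

Since $F=\pi t/(4\sqrt3)$, this is the lower bound in Eq. (1).

## V. Optimal bounds at low voltage

For $eV\ll T$ the effect of the collision integral (4) can be obtained from a linear equation. A Fermi function with a shifted chemical potential makes $\mathcal I$ vanish, and it solves Eq. (3) to first order in $V$. To second order we write

$$
f=f_T(\varepsilon-eV\phi)+(eV)^2m(\varepsilon)\,\psi({\bf r},\varepsilon),\qquad m\equiv f_T(1-f_T),
$$

with $\psi=0$ on the contacts. Let $\chi=\tanh(\varepsilon/2T)$, so that $f_T''=m\chi/T^2$. The second-order terms of Eq. (3) are

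$$
(\mathcal A+\mathcal L)\psi=q\chi/T^2, \tag{20}
$$

where $-m\mathcal L\psi$ is the linearized collision integral. In the inner product $(\psi,\psi')=\int d{\bf r}\,d\varepsilon\,m\,\psi\psi'$, both $\mathcal A$ and $\mathcal L$ are symmetric, and

$$
(\psi,\mathcal L\psi)=\tfrac14\int d{\bf r}\int d\Gamma\,f_1f_2(1-f_3)(1-f_4)\,(\psi_1+\psi_2-\psi_3-\psi_4)^2 . \tag{21}
$$

Here the $f_i$ are equilibrium values. Expansion of Eq. (7) gives $GT_N=GT+(eV)^2(q\chi,\psi)$. The source term of Eq. (20) is therefore also the quantity that is measured, and the coefficient in Eq. (2) is a quadratic form:

$$
\kappa=\frac1{GT}\big(q\chi,(\mathcal A+\mathcal L)^{-1}q\chi\big). \tag{22}
$$

We decompose $\chi=\chi_\parallel+\chi_\perp$, with $\chi_\parallel=3\varepsilon/(\pi^2T)$. The integrals $\int d\varepsilon\,m\chi^2=T/3$, $\int d\varepsilon\,m\chi\varepsilon=T^2$, and $\int d\varepsilon\,m\varepsilon^2=\pi^2T^3/3$ show that the two parts are orthogonal, with

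$$
\int d\varepsilon\,m\chi_\parallel^2=\frac{3T}{\pi^2},\qquad\int d\varepsilon\,m\chi_\perp^2=\frac T3-\frac{3T}{\pi^2}.
$$

By energy conservation, $\mathcal L$ annihilates $\chi_\parallel$ times any function of ${\bf r}$. Equation (16) then gives $(\mathcal A+\mathcal L)^{-1}q\chi_\parallel=\frac12\phi(1-\phi)\chi_\parallel$. The cross terms in Eq. (22) vanish, and the parallel part contributes $1/4\pi^2$, because $\langle\frac12\phi(1-\phi)\rangle=\frac1{12}$. Writing the remaining part in variational form, we obtain

$$
\kappa=\frac1{4\pi^2}+\frac1{GT}\max_\psi\Big[2(q\chi_\perp,\psi)-(\psi,\mathcal A\psi)-(\psi,\mathcal L\psi)\Big]. \tag{23}
$$

The trial function $\psi=0$ shows that $\kappa\ge1/4\pi^2$. By Eq. (21), the expression in brackets cannot grow if $W$ is increased, at any position and for any set of energies. The same then holds for its maximum. The largest $\kappa$ occurs at $W=0$, where

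$$
\kappa=\frac1{4\pi^2}+\frac1{12}\left(\frac13-\frac3{\pi^2}\right)=\frac1{36}.
$$

This establishes Eq. (2). Both bounds are optimal: the upper one is reached by independent electrons, and the lower one by hot electrons, as the expansion of Eq. (9) confirms. They differ by less than 10%.

## VI. Noise above $\sqrt3/4$ and below $1/3$

In view of Sec. V, one might expect the two known regimes to be the extremes at zero temperature too. We show by two examples that they are not. In both, collisions are infinitely fast in part of the sample and absent in the rest. This is the same limit in which $\sqrt3/4$ itself is derived. We set $T=0$ and $eV=1$, and use $x=\phi$ as the coordinate along a wire.

The first example works for any positive kernel. Take three wires of the same metal in series. The outer two are identical, and so long and wide that their electrons are hot. The middle one is so short and narrow that collisions in it are negligible. Let it occupy $|x-\frac12|<d/2$, with $d=1/\sqrt2$.

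Equation (8) holds throughout the sample. The outer wires have $\Theta=T_h$, and contribute to $F$ the amount

$$
\frac{2\sqrt3}{\pi}\int_{|x-1/2|>d/2}dx\,\sqrt{x(1-x)}=\frac{\sqrt3}{8}-\frac{\sqrt3}{4\pi}.
$$

At the two junctions $f$ is a Fermi function of temperature $T_1=\sqrt{3/8}/\pi$, with chemical potentials that differ by $d$. In between it is the linear interpolation of these two functions, with weights $\xi$ and $1-\xi$, so that

$$
\Theta=[\xi^2+(1-\xi)^2]\,T_1+\xi(1-\xi)\,d\coth(d/2T_1).
$$

The middle wire contributes $\frac43dT_1+\frac13d^2\coth(d/2T_1)$. Since $dT_1=\sqrt3/4\pi$ and $d/2T_1=\pi/\sqrt3$, the total is

$$
F=\frac{\sqrt3}{8}+\frac{\sqrt3}{12\pi}+\frac16\coth\frac{\pi}{\sqrt3}=0.4382\ldots>\frac{\sqrt3}{4}. \tag{24}
$$

Switching on fast collisions in the middle wire *lowers* the noise to $\sqrt3/4$. The upper bound in Eq. (1) exceeds the value (24) by only 3.5%.

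For the second example we need an identity. Without collisions the distribution $f_0$ equals $1$, $\phi$, and $0$ in the ranges $\varepsilon<0$, $0<\varepsilon<1$, and $\varepsilon>1$. We write $f=f_0+\Delta$. Let $a=\int_1^\infty d\varepsilon\,f$ count the electrons above the voltage window, and $b=\int_{-\infty}^0d\varepsilon\,(1-f)$ the holes below it. Because $\mu$ and $\Lambda$ do not depend on the collisions,

$$
\int d\varepsilon\,\Delta=\int d\varepsilon\,\varepsilon\,\Delta=0. \tag{25}
$$

The first condition gives $\int_0^1d\varepsilon\,\Delta=b-a$. Substitution into Eq. (7) yields

$$
F=\frac13+2\left\langle2\phi\,a+2(1-\phi)\,b-\int d\varepsilon\,\Delta^2\right\rangle . \tag{26}
$$

To first order in $W$ the last term is absent, so weak collisions do not lower $F$. To lower it, one must deform $f$ inside the window while exciting very few electrons and holes outside.

Let the collisions take place in a cavity of negligible resistance at $x=\frac12$, as in the voltage-probe model of Ref. [7]. Then $\Delta=(1-|2x-1|)\Delta_c$, where the subscript $c$ refers to the cavity. Equation (26) becomes

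$$
F=\frac13+a_c+b_c-\frac23\int d\varepsilon\,\Delta_c^2 . \tag{27}
$$

With $y=\varepsilon-\frac12$, we define a set $\mathcal E$ of energies. It consists of the window $|y|<\frac12$, the tails $|y|>E$, and narrow intervals of width $w$ around the points $y=\pm1,\pm\frac32,\pm2,\ldots$ that lie in between. We take $W=W_0\to\infty$ if all four energies are in $\mathcal E$, and $W=0$ otherwise.

Outside $\mathcal E$ one has $\Delta_c=0$. Inside, fast collisions enforce $h_1+h_2=h_3+h_4$. Collisions within the window make $h$ linear there, with some slope $\beta$. Any two energies of $\mathcal E$ less than 1 apart are connected by a collision in which the second electron stays in the window. Hence $h-\beta y$ has the same value at both. Since $\mathcal E$ has no gap wider than $\frac12$, the distribution is a single Fermi function on all of $\mathcal E$.

This function is fixed uniquely by Eq. (25). Indeed, two solutions $f,\tilde f$ would satisfy $\int_{\mathcal E}d\varepsilon\,(h-\tilde h)(f-\tilde f)=0$, with an integrand of one sign.

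We choose $E$ such that the solution is $f=(1+e^y)^{-1}$. The first condition in Eq. (25) holds by symmetry. For $w\to0$, the second reads

$$
2\int_E^\infty\frac{y\,dy}{1+e^y}=\int_{-1/2}^{1/2}dy\,\frac y2\tanh\frac y2<\frac1{48}. \tag{28}
$$

The left-hand side decreases to zero with increasing $E$. At $E=6.5$ it exceeds $15/(1+e^{6.5})=0.0225\ldots>1/48$. Equation (28) therefore has a root $E>6.5$, and

$$
a_c+b_c=2\int_E^\infty\frac{dy}{1+e^y}<\frac1{48E}<\frac1{312}=0.00320\ldots
$$

The window alone contributes to the last term of Eq. (27) the amount

$$
\frac23\int_{-1/2}^{1/2}dy\,\frac14\tanh^2\frac y2=\frac23\left(\frac14-\tanh\frac14\right)=0.00338\ldots
$$

It follows that $F<1/3$. The narrow intervals change these integrals by amounts of order $w$, so the inequality persists for small $w>0$. The effect is slight and the kernel is artificial. It nevertheless shows that $F\ge1/3$ is not a general property of binary collisions.

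## VII. Conclusion

We have bounded the semiclassical noise of a diffusive conductor without solving the kinetic equation and without knowing its collision kernel. Energy conservation limits the noise from above. Together with the $H$-theorem it also limits the noise from below, even when the reservoirs are at zero temperature. The upper bound holds point by point, $\Theta\le\frac\pi3T_h$, so it also applies to the local noise seen by a noninvasive probe [10].

The lower bound bears on the strongly suppressed shot noise reported for nanowires of the strange metal YbRh$_2$Si$_2$ [20]. The argument of Ref. [11] against a quasiparticle explanation rests on the hot-electron value. Equation (1) closes the possibility that an intermediate collision rate, an unusual kernel, or a nonuniform sample could produce a much smaller noise within Eq. (3). A Fano factor below 0.268 requires a departure from our assumptions, such as loss of energy to a bath, or a resistance not caused by elastic scattering. At finite temperature the corresponding test is Eq. (18).

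The low-voltage bounds (2) are optimal, but we do not claim this for the constants in Eq. (1). The supremum of $F$ lies between 0.4382 and 0.4535. The infimum is at least 0.2688 and is strictly less than $1/3$. We have not settled whether $F\ge1/3$ holds for kernels that depend only on the transferred energy. The second example of Sec. VI shows that a proof would have to use more than the conservation laws and the $H$-theorem.

## References

[1] C. W. J. Beenakker and M. Büttiker, Phys. Rev. B **46**, 1889 (1992).

[2] K. E. Nagaev, Phys. Lett. A **169**, 103 (1992).

[3] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[4] M. J. M. de Jong and C. W. J. Beenakker, *Sub-Poissonian shot noise in a diffusive conductor*, cond-mat/9404040.

[5] K. E. Nagaev, Phys. Rev. B **52**, 4740 (1995).

[6] V. I. Kozub and A. M. Rudin, Phys. Rev. B **52**, 7853 (1995).

[7] M. J. M. de Jong and C. W. J. Beenakker, Physica A **230**, 219 (1996).

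[8] A. H. Steinbach, J. M. Martinis, and M. H. Devoret, Phys. Rev. Lett. **76**, 3806 (1996).

[9] M. Henny, S. Oberholzer, C. Strunk, and C. Schönenberger, Phys. Rev. B **59**, 2871 (1999).

[10] E. V. Sukhorukov and D. Loss, Phys. Rev. B **59**, 13054 (1999); cond-mat/9809239. Their spectral density is $P/2$, and their $\Pi$ is $2\Theta$.

[11] Y. Wang, C. Setty, S. Sur, L. Chen, S. Paschen, D. Natelson, and Q. Si, arXiv:2211.11735.

[12] H. Pothier, S. Guéron, N. O. Birge, D. Esteve, and M. H. Devoret, Phys. Rev. Lett. **79**, 3490 (1997).

[13] A. Kaminski and L. I. Glazman, Phys. Rev. Lett. **86**, 2400 (2001).

[14] K. E. Nagaev, cond-mat/9806281.

[15] Y. Naveh, cond-mat/9806340.

[16] See K. Brandner and K. Saito, arXiv:2502.07917, and references therein.

[17] R. L. Plackett, Biometrika **34**, 120 (1947).

[18] I. Klein, B. Mangold, and M. Doll, Entropy **18**, 248 (2016).

[19] A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).

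[20] L. Chen *et al.*, Science **382**, 907 (2023).
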